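# A short proof of the separation theorem for signed tropical convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loho and Skomra proved that the TC-convex hull of a finite set of signed tropical points is the intersection of the closed tropical halfspaces containing it. We give a short elementary proof that uses no hemispaces, Zorn's lemma, Puiseux series or semialgebraic geometry. The same argument proves their conjecture that every closed TC-convex set is an intersection of closed tropical halfspaces. We also recover their Minkowski–Weyl theorems and show that the Carathéodory number of TC-convexity in dimension $d$ is $2^d$.

## 1. Statements and previous work

### Definitions

Identify the signed tropical numbers with $\mathbb R$ by $r\mapsto e^r$, $\ominus r\mapsto -e^r$ and $-\infty\mapsto 0$. This preserves order and topology, and turns tropical multiplication into ordinary multiplication. Absolute values, maxima and minima of vectors are taken coordinatewise.

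For $a\in\mathbb R^n$, the *linear closed tropical halfspace* of $a$ is
$$H(a)=\{x\in\mathbb R^n:\ \max_i a_ix_i=\max_i|a_ix_i|\}.$$
Equivalently, $x\in H(a)$ when $\max_i a_ix_i+\min_i a_ix_i\ge0$.

Let $d\ge1$, and number the coordinates of $\mathbb R^{1+d}$ by $0,\dots,d$. For $M\subseteq\mathbb R^{1+d}$ put $M^\flat=\{x:(1,x)\in M\}$. The *closed tropical halfspaces* of $\mathbb R^d$ are the sets $H(a)^\flat$. In [LS] the case $a_1=\dots=a_d=0$ is excluded. It gives only $\emptyset$ or $\mathbb R^d$, and allowing it does not affect Theorems 1 and 2.

Let $\operatorname{hs}(X)$ be the intersection of the closed tropical halfspaces containing $X$. As in [LS], a set is *TC-convex* if it contains $\operatorname{hs}\{x,y\}$ whenever it contains $x$ and $y$. Write $\operatorname{conv}(X)$ for the smallest TC-convex set containing $X$. Clearly $\operatorname{conv}(X)\subseteq\operatorname{hs}(X)$.

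The *left sum* $x^1\lhd\dots\lhd x^m$ of vectors takes, in each coordinate, the first entry of largest absolute value. It is associative, it commutes with multiplying a coordinate by a constant, and $|x\lhd y|=\max(|x|,|y|)$. We use three constructions.

- $K(X)$ is the set of all $\lambda_1x^1\lhd\dots\lhd\lambda_mx^m$ with $x^j\in X$ and $\lambda_j\ge0$. It includes the empty sum $0$. A set $C$ with $K(C)=C$ is a *$\lhd$-cone*.
- $L(X)$ is the set of these sums with $\max_j\lambda_j=1$.
- A *box* is a product in which each factor is a point or an interval $[-b,b]$. We write $\square M$ for the union of the boxes whose vertices all lie in $M$.

### The theorem

**Theorem 1.** *For every $X\subseteq\mathbb R^d$,*
$$\operatorname{conv}(X)=\square L(X)\qquad\text{and}\qquad \operatorname{hs}(X)=\overline{\operatorname{conv}(X)}.$$
*If $X$ is finite, then $\operatorname{hs}(X)=\operatorname{conv}(X)$.*

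### Previous work

Signed tropical convexity was developed by Loho and Végh [LV]. TC-convexity is due to Loho and Skomra [LS]; see [ORS] for its recent use in real tropical geometry. Separation within one orthant is classical [CGQS]. Gaubert and Katz [GK1], and Akian, Allamigeon, Gaubert and Sergeev [AAGS], characterised the polars of sets of nonnegative vectors.

The last sentence of Theorem 1 is the main separation theorem of [LS, Theorem 6.3]. The description of the hull by left sums and boxes is a form of a result in [LS, §3]. The only previous proof of the separation theorem that I know occupies most of [LS, §§3–6] and has five stages:

1. a calculus of faces of hypercubes;
2. separation by hemispaces, using an elimination theorem and Zorn's lemma;
3. a structure theorem for hemispaces, obtained by gluing the unsigned classification across orthants;
4. an analysis of the boundaries of hemispaces, used to lift them to convex sets over Puiseux series;
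5. separation over Puiseux series, using Tarski's principle and the closedness of tropicalised closed semialgebraic sets.

Loho and Skomra conjecture that every closed TC-convex set is an intersection of closed tropical halfspaces [LS, Conjecture 8.1]. They ask for a more constructive proof, avoiding Zorn's lemma and Puiseux series [LS, Question 8.2]. They also ask for the Carathéodory number, which they bound between $2^d$ and $d2^d+1$ [LS, Question 8.3].

### What is new

Section 2 proves Theorem 1 from the definitions and quotes no result on tropical convexity. Two short lemmas replace the five stages above. The first finds a left sum in each coordinate direction from a point that cannot be separated. The second gives all these left sums the same absolute value, so that they supply the vertices of a box. The argument applies to infinite sets as well, which proves the conjecture.

The later sections are not needed for Theorem 1. Section 3 recovers the Minkowski–Weyl theorems [LS, Theorems 6.5 and 6.6] in full. Section 4 determines the Carathéodory number and recovers [LS, Theorem 6.1]. The results of [LS] on hemispaces are neither used nor reproved.

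## 2. Proof of Theorem 1

### 2.1 The easy inclusion

**Lemma 1.** *Each $H(a)$ is a closed $\lhd$-cone with $\square H(a)=H(a)$. Moreover, $\square L(X)\subseteq\operatorname{conv}(X)$ for every $X$.*

*Proof.* The set $H(a)$ is closed and stable under nonnegative scaling. Let $x,y\in H(a)$. If $\max_i|a_ix_i|\ge\max_i|a_iy_i|$, an index maximising $a_ix_i$ witnesses $x\lhd y\in H(a)$. Otherwise an index maximising $a_iy_i$ does.

The function $\max_i a_ix_i+\min_i a_ix_i$ is monotone in each $x_i$. So $H(a)$ contains every axis-parallel segment whose endpoints it contains. Filling in one coordinate at a time gives $\square H(a)=H(a)$.

It follows that $\operatorname{hs}\{x,y\}$ contains $\lambda x\lhd\mu y$ whenever $\lambda,\mu\ge0$ and $\max(\lambda,\mu)=1$. It also contains the segment $[x,y]$ if this is axis-parallel. Iterating these two operations gives the last claim. ∎

### 2.2 The two main lemmas

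Let $C\subseteq\mathbb R^n$ be a $\lhd$-cone, and **assume that every $H(a)$ containing $C$ contains $\mathbf 1=(1,\dots,1)$**. Fix $0<\theta<1$. For $I\subseteq[n]=\{1,\dots,n\}$ put
$$C_I=\{x\in C:\ x_i\ge\theta\text{ for }i\in I,\quad x_i\le1\text{ for }i\notin I\}.$$
Testing a point in all $2^n$ directions is suggested by the membership test for faces of a hypercube in [LS, §3]. The next lemma is a relative of the bipolar theorems in [GK1, AAGS].

**Lemma 2.** *Every $C_I$ is nonempty.*

*Proof.* Put $(s_i,c_i)=(-1,\theta)$ for $i\in I$ and $(s_i,c_i)=(1,1)$ for $i\notin I$. The set
$$S=\{x\in C:\ s_ix_i\le c_i\text{ for all }i\}$$
contains $0$ and is closed under $\lhd$. With the convention $1/\infty=0$, define
$$b_i=\sup_{x\in S}\max(c_i,|x_i|),\qquad a_i=s_i/b_i .$$

We claim that $C\subseteq H(a)$. If not, then after scaling, some $y\in C$ satisfies
$$\max_i a_iy_i<1<\max_i|a_iy_i|.$$
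Thus $s_iy_i<b_i$ for all $i$, and $|y_k|>b_k$ for some $k$. Taking the left sum of one suitable point of $S$ for each coordinate, we find $x\in S$ with
$$s_iy_i<\max(c_i,|x_i|)\quad\text{for all }i.$$
Whenever $s_iy_i>c_i$, this gives $|y_i|<|x_i|$, so $(x\lhd y)_i=x_i$. Hence $x\lhd y\in S$. But $|(x\lhd y)_k|>b_k$, a contradiction.

By our assumption, $\mathbf 1\in H(a)$. Therefore $\max_i|a_i|=\max_i a_i\le1$, so $b_i\ge1>\theta$ for all $i$. Taking a left sum again, we find $x\in S$ with $|x_i|>\theta$ for all $i\in I$. Since $x_i\ge-\theta$ for these $i$, we have $x\in C_I$. ∎

**Lemma 3.** *There are points $w^I\in C_I$, for $I\subseteq[n]$, that all have the same absolute value.*

*Proof.* Let $\lambda,\mu\ge0$ with $\max(\lambda,\mu)=1$. If $u$ and $v$ both satisfy $x_i\ge\theta$, so does $\lambda u\lhd\mu v$. The same holds for the constraint $x_i\le1$.

We show by induction on $k$ that $|w^I|$ can be made to depend only on $I\setminus[k]$. Lemma 2 is the case $k=0$.

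To pass from $k-1$ to $k$, consider each $I$ with $k\notin I$. Put
$$u=w^{I\cup\{k\}},\qquad v=w^I,\qquad \alpha=|u_k|=u_k,\qquad\beta=|v_k|,\qquad t=\min(\alpha,\beta).$$
Replace the pair $(u,v)$ by
$$
\begin{cases}
(u,\ u)&\text{if }\alpha\le1,\\[2pt]
\bigl(\tfrac1\alpha u\lhd v,\ \ \tfrac1\alpha u\lhd v\bigr)&\text{if }\beta\le1<\alpha,\\[2pt]
\bigl(\tfrac t\alpha u\lhd\tfrac t\beta v,\ \ \tfrac t\beta v\lhd\tfrac t\alpha u\bigr)&\text{if }\alpha,\beta>1 .
\end{cases}
$$
In the third case $v_k=-\beta$, because $v_k\le1$. So the $k$-th coordinates of the new pair are $(\alpha,\alpha)$, $(1,1)$ or $(t,-t)$, respectively. The constraints on the other coordinates are common to $u$ and $v$, and are therefore preserved. Thus the new pair lies in $C_{I\cup\{k\}}\times C_I$.

The two new points have the same absolute value. It is determined by $|u|$ and $|v|$, and hence by $I\setminus[k]$. This completes the induction. ∎

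### 2.3 The bipolar theorem

For $X\subseteq\mathbb R^n$ let
$$X^\circ=\{a:X\subseteq H(a)\}=\bigcap_{x\in X}H(x).$$
Then $X^{\circ\circ}$ is the intersection of all $H(a)$ containing $X$.

**Proposition 4.** *For every $X\subseteq\mathbb R^n$ we have $X^{\circ\circ}=\overline{\square K(X)}$.*

*Proof.* Lemma 1 gives $\supseteq$. For the converse, let $z\in X^{\circ\circ}$ and $C=K(X)$.

If the $i$-th coordinate vanishes on $X$, then $\pm e_i\in X^\circ$, so $z_i=0$. Delete all such coordinates. (If none remain, then $z=0\in C$.) Now $C$ contains a point $p$ with no zero coordinate.

By Lemma 1, the points $z\lhd\varepsilon p$ with $\varepsilon>0$ lie in $X^{\circ\circ}$. They have no zero coordinate and tend to $z$ as $\varepsilon\to0$. So we may assume that $z$ has no zero coordinate. Dividing the $i$-th coordinate by $z_i$ preserves left sums, boxes and the family of sets $H(a)$. So we may assume that $z=\mathbf 1$.

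Take the points $w^I$ of Lemma 3, and let $b$ be their common absolute value. The choice $I=[n]$ shows that $b_i\ge\theta$ for all $i$. Put $E=\{i:b_i\le1\}$. For every $I\supseteq E$, the constraints defining $C_I$ force
$$w^I_i=b_i\quad(i\in I),\qquad w^I_i=-b_i\quad(i\notin I).$$
These points are exactly the vertices of the box
$$\prod_{i\in E}\{b_i\}\times\prod_{i\notin E}[-b_i,b_i].$$
This box contains $\min(b,\mathbf 1)\in[\theta,1]^n$. Letting $\theta\to1$ gives $\mathbf 1\in\overline{\square C}$. ∎

### 2.4 Finite sets, and the end of the proof

**Lemma 5.** *If $X$ is finite, then $\square L(X)$ is compact.*

*Proof.* A left sum is unchanged if, for each $x\in X$, we keep only its first occurrence with largest coefficient. So every point of $L(X)$ has the form $\lambda_1x^1\lhd\dots\lhd\lambda_mx^m$, where $x^1,\dots,x^m$ is an ordering of $X$ and $\max_j\lambda_j=1$.

Let $w^r\in L(X)$ tend to $w$. After passing to a subsequence, the ordering is fixed and the coefficient vectors $\lambda^r$ tend to some $\lambda$. Then $\max_j\lambda_j=1$ and $|w|=\max_j\lambda_j|x^j|$.

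Fix a large $r$. For every $i$ with $w_i\ne0$, the entry $w^r_i$ has the sign of $w_i$ and comes from an index in
$$J_i=\{j:\lambda_j|x^j_i|=|w_i|\}.$$
That index is the first $j\in J_i$ maximising $\lambda^r_j/\lambda_j$. Now list the terms $\lambda_jx^j$ with $\lambda_j>0$ by decreasing $\lambda_j^r/\lambda_j$, keeping ties in their old order. Their left sum is $w$.

So $L(X)$ is closed, and it is clearly bounded. A sequence of boxes with vertices in $L(X)$ therefore has a subsequence converging to another such box. ∎

**Proof of Theorem 1.** Put $\hat X=\{1\}\times X$. Then $K(\hat X)^\flat=L(X)$. Since $x_0\ge0$ on $K(\hat X)$, the zeroth factor of any box with vertices in $K(\hat X)$ is a point. Hence $(\square K(\hat X))^\flat=\square L(X)$.

For sets invariant under positive scaling, $\flat$ commutes with closure. Proposition 4 and Lemma 1 therefore give
$$\square L(X)\subseteq\operatorname{conv}(X)\subseteq\operatorname{hs}(X)=(\hat X^{\circ\circ})^\flat=\overline{\square L(X)}.$$
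This proves $\operatorname{hs}(X)=\overline{\operatorname{conv}(X)}$. For finite $X$, all these sets are equal by Lemma 5.

For general $X$, the set $\square L(X)$ is the directed union of the TC-convex sets $\square L(X')$ with $X'\subseteq X$ finite. It is therefore TC-convex, and so equals $\operatorname{conv}(X)$. ∎

## 3. The Minkowski–Weyl theorems

Let $\mathbb K$ be the ordered field of generalised real Puiseux series. In our coordinates the signed valuation is
$$\nu(ct^q+\text{lower terms})=\operatorname{sgn}(c)\,e^q,\qquad \nu(0)=0.$$
It is multiplicative, nondecreasing and onto $\mathbb R$. The field enters only because it appears in (iii) and (iv) below.

**Theorem 2** ([LS, Theorems 6.5 and 6.6]). *For $P\subseteq\mathbb R^d$ the following are equivalent.*

- *(i) $P$ is a finite intersection of closed tropical halfspaces.*
- *(ii) $P=\operatorname{conv}\{v\lhd\lambda w: v\in V,\ w\in W,\ \lambda\ge0\}$ for some finite $V,W$.*
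- *(iii) $P$ is a finite intersection of images under $\nu$ of polyhedra in $\mathbb K^d$.*
- *(iv) $P$ is a finite intersection of images under $\nu$ of closed halfspaces in $\mathbb K^d$.*

*The same holds for linear halfspaces and polyhedral cones, with (ii) replaced by $P=\mathbb R_{\ge0}\operatorname{conv}(G)$ for a finite nonempty set $G$.*

Taking $W=\{0\}$ shows that finitely many halfspaces suffice to describe the hull of a finite set.

The first lemma is the unsigned elimination method [BH, AGG, GK2], applied in each orthant. We include the proof.

**Lemma 6.** *If $A\subseteq\mathbb R^n$ is finite, there is a finite set $G$ with $A^\circ=K(G)$ and $A^{\circ\circ}=G^\circ$.*

*Proof.* The second equality follows from the first by Lemma 1. Since $A^\circ$ is a $\lhd$-cone, it suffices to generate its intersection with each closed orthant. By symmetry, consider $\mathbb R^n_{\ge0}$. There $\lhd$ is $\max$, and $H(a)$ is given by $f\ge g$, where
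$$f(x)=\max_i\max(a_i,0)x_i,\qquad g(x)=\max_i\max(-a_i,0)x_i.$$

Start with the unit vectors as generators, and intersect with one $H(a)$ at a time. We claim that $K(G)\cap H(a)$ is generated by the points
$$u\quad\text{and}\quad\max\bigl(g(v)u,\,f(u)v\bigr)\qquad(u\in G\cap H(a),\ v\in G).$$
At the second point we have $g=f(u)g(v)\le f$, so all these points lie in $K(G)\cap H(a)$.

Conversely, let $x=\max_v\lambda_vv\in H(a)$, where only terms with $\lambda_v>0$ are listed. If $f(x)=0$, then all these $v$ have $g(v)=0$ and lie in $H(a)$. Otherwise choose $u$ with $\lambda_uf(u)=f(x)$. Then $\lambda_vg(v)\le\lambda_uf(u)$ for every $v$. Hence $u\in H(a)$ and
$$x=\max_v\frac{\lambda_v}{f(u)}\max\bigl(g(v)u,\,f(u)v\bigr).\qquad∎$$

**Lemma 7.** *If $G$ is finite and nonempty, then $G^{\circ\circ}=\square K(G)=\mathbb R_{\ge0}\operatorname{conv}(G)$.*

*Proof.* Theorem 1 and Lemma 1 give $\mathbb R_{\ge0}\operatorname{conv}(G)\subseteq\square K(G)\subseteq G^{\circ\circ}$.

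Let $0\ne z\in G^{\circ\circ}$. By Lemma 6, $\operatorname{hs}(G\cup\{0\})$ is a finite intersection of sets $H(a)^\flat$. Each contains $0$, so $a_0\ge0$. Those with $a_0=0$ contain all positive multiples of $z$, and the others contain a neighbourhood of $0$. By Theorem 1, $\varepsilon z\in\square L(G\cup\{0\})$ for small $\varepsilon>0$. So $z$ lies in a box with vertices in $K(G)$.

Write the vertices as left sums. Let $t$ be the largest coefficient used, say in the vertex $v^*$. Every vertex $v$ satisfies $v=v\lhd v^*\in tL(G)$. Hence $z\in t\operatorname{conv}(G)$. ∎

**Proof of Theorem 2.**

*Conic case, (i)⇔(ii).* By Lemmas 1 and 6, each $A^\circ$ with $A$ finite equals $\square K(G)$ for a finite $G$, which we may take to contain $0$. By Lemma 6, each $G^{\circ\circ}$ with $G$ finite equals $A^\circ$ for a finite $A$. Now apply Lemma 7.

*Affine case, (i)⇔(ii).* The empty set satisfies both conditions, so let $P\neq\emptyset$. For finite nonempty $V,W$ put
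$$G=(\{1\}\times V)\cup(\{0\}\times W),\qquad Y=\{v\lhd\lambda w: v\in V,\ w\in W,\ \lambda\ge0\}.$$
We claim that $K(G)^\flat=L(Y)$. The inclusion $\supseteq$ is clear. For the converse we use a device from [LS, §3.4]. A left sum in $K(G)$ with zeroth coordinate $1$ has a term $(1,v)$. Replace each term $(0,\lambda w)$ by
$$\tfrac12(1,v)\lhd(0,\lambda w)=\tfrac12(1,\,v\lhd2\lambda w).$$
The sum is unchanged, because $(1,v)$ strictly dominates $\frac12(1,v)$ in absolute value wherever it is nonzero. This proves the claim.

Thus $(\square K(G))^\flat=\square L(Y)=\operatorname{conv}(Y)$, and the conic case gives (ii)⇒(i). Conversely, write $P=(A^\circ)^\flat$ with $A$ finite and $e_0\in A$. Then $A^\circ=\square K(G)$ for a finite $G\subseteq\{x_0\ge0\}$. After rescaling its points and adding $0$, the set $G$ has the form above.

*Conic case, (i)⇒(iv)⇒(iii).* It suffices to show that
$$\nu\Bigl(\Bigl\{\mathbf x:\sum_i\mathbf a_i\mathbf x_i\ge0\Bigr\}\Bigr)=H(\nu\mathbf a).$$
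If $\nu\mathbf x\notin H(\nu\mathbf a)$, all terms of highest order are negative, and so is the sum. If $x\in H(\nu\mathbf a)$, take any lift of $x$. Either all terms vanish, or some term of highest order is positive. In the second case, multiply that coordinate of the lift by a large real number.

*Conic case, (iii)⇒(i).* Let $\mathbf Q$ be a polyhedral cone. Its image is a $\lhd$-cone, since $\nu\mathbf x\lhd\nu\mathbf y=\nu(\mathbf x+\varepsilon\mathbf y)$ for small real $\varepsilon>0$. If $\nu\mathbf x$ and $\nu\mathbf y$ differ in only one coordinate, then $\nu$, being monotone and onto, maps the segment $[\mathbf x,\mathbf y]$ over $\mathbb K$ onto $[\nu\mathbf x,\nu\mathbf y]$. Hence $\square\nu(\mathbf Q)=\nu(\mathbf Q)$.

Over any ordered field, a cone defined by finitely many linear inequalities is finitely generated (the classical Minkowski–Weyl theorem). Apply this to the intersection of $\mathbf Q$ with each closed orthant, and let $G$ consist of $0$ and the images of all the generators. There is no cancellation within an orthant, so $\nu(\mathbf Q)=K(G)=\square K(G)$. This set satisfies (i) by Lemmas 6 and 7.

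*Affine case, (i)⇒(iv)⇒(iii)⇒(i).* Every polyhedron is a slice $\mathbf Q^\flat$ of a polyhedral cone, and affine halfspaces are slices of linear ones. Since $\nu(\mathbf Q^\flat)=\nu(\mathbf Q)^\flat$ for every cone $\mathbf Q$, these implications follow from the conic ones. ∎

## 4. Two further consequences

### 4.1 The Carathéodory number

**Theorem 3.** *If $X\subseteq\mathbb R^d$ and $z\in\operatorname{conv}(X)$, then $z\in\operatorname{conv}(X')$ for some $X'\subseteq X$ with $|X'|\le2^d$. This bound is optimal.*

*Proof.* The example for optimality is from [LS]. Every $X'\subseteq\{\pm1\}^d$ satisfies $L(X')=X'$. So $0\in\square L(X')$ exactly when $X'=\{\pm1\}^d$.

For the upper bound, Theorem 1 puts $(1,z)$ in a box with vertex set $V\subseteq K(\{1\}\times X)$. Let $b$ be the common absolute value of the vertices, so $b_0=1$. Write each vertex as a left sum, and let $Y$ be the finite set of terms $\lambda(1,x)$ used. Then $|y|\le b$ for all $y\in Y$.

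Fix a nonempty set $R\subseteq\{i:b_i>0\}$, and put $T(y)=\{i\in R:|y_i|=b_i\}$. Say that $y$ *covers* $v\in V$ if $T(y)\ne\emptyset$ and $y$ agrees with $v$ on $T(y)$. Every vertex is covered by the first term in its left sum that has $T\neq\emptyset$.

Choose an inclusion-minimal $Y'\subseteq Y$ covering all vertices, and put $S=\bigcup_{y\in Y'}T(y)$. Each $y\in Y'$ covers a vertex $p^y$ that no other member of $Y'$ covers. These vertices have distinct restrictions to $S$, so
$$|Y'|\le2^{|S\setminus\{0\}|}.\tag{1}$$
Equality forces all factors of the box indexed by $S\setminus\{0\}$ to be intervals.

*Claim: each $v\in V$ agrees on $S$ with a left sum of members of $Y'$.*

Among such left sums $w$, possibly empty, that agree with $v$ on $T(w)$, choose one with $T(w)$ maximal. Suppose that $T(y)\not\subseteq T(w)$ for some $y\in Y'$. The vertex that equals $p^y$ on $T(w)$ and equals $v$ elsewhere is covered by some $y'\in Y'$. If $T(y')\subseteq T(w)$, then $y'$ covers $p^y$. This forces $y'=y$, which is impossible. So $w\lhd y'$ contradicts the maximality of $T(w)$, and the claim follows.

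Start with $R=\{i:b_i>0\}$, remove $S$ from $R$, and repeat. This partitions the initial set into blocks $S_1,\dots,S_r$, with corresponding sets $Y_1,\dots,Y_r$. Members of $Y_j$ satisfy $|y_i|<b_i$ on all later blocks. By the claim, every vertex therefore equals $w^1\lhd\dots\lhd w^r$, where $w^j$ is a left sum of members of $Y_j$ that agrees with the vertex on $S_j$. So $\sum_j|Y_j|$ points of $X$ suffice.

Since $2^k+2^l\le2^{k+l}$ for $k,l\ge1$, inequality (1) shows that the blocks other than $\{0\}$ contribute at most $2^d$ in total. A block $\{0\}$ contributes $1$. We are done unless $\{0\}$ is a block and the other blocks contribute exactly $2^d$.

In that case all factors $1,\dots,d$ are intervals. Discard the block $\{0\}$, and let $X'$ consist of the at most $2^d$ points still used. The remaining sums express every vertex of $B=\prod_{i=1}^d[-b_i,b_i]$ as a point of $K(X')$, with coefficients at most $1$. As at the end of Lemma 7, all these vertices lie in $tL(X')$ for one $t\in(0,1]$. Hence
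$$z\in B\subseteq t^{-1}B\subseteq\operatorname{conv}(X').\qquad∎$$

### 4.2 Separating two TO-convex sets

For a finite family of vectors $(y^j)$, let $U(y^j)$ be the box whose $i$-th factor is spanned by the entries $y^j_i$ of largest absolute value. A set $A$ is *TO-convex* [LV, LS] if it contains $U(\lambda_jx^j)$ whenever $x^j\in A$, $\lambda_j\ge0$ and $\max_j\lambda_j=1$.

**Corollary** ([LS, Theorem 6.1]). *Let $A,B\subseteq\mathbb R^d$ be nonempty, disjoint and TO-convex. Then $A\subseteq H(a)^\flat$ and $B\subseteq H(-a)^\flat$ for some $a$ with $(a_1,\dots,a_d)\ne0$.*

*Proof.* Let $X$ consist of the points $(1,x)$ with $x\in A$ and $-(1,y)$ with $y\in B$. Since $A$ and $B$ are nonempty, any nonzero $a\in X^\circ$ works.

Suppose that $X^\circ=\{0\}$. By compactness of the unit sphere, $G^\circ=\{0\}$ for some finite $G\subseteq X$. Lemma 7 gives $\square K(G)=\mathbb R^{1+d}$.

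Take two boxes with vertices in $K(G)$, one containing $\mathbf 1$ and the other $-\mathbf 1$. Collect all terms $\lambda_j(1,x^j)$ and $-\mu_k(1,y^k)$ of left sums representing their vertices. In each coordinate $i$, the largest absolute value $m_i\ge1$ of a term is attained with both signs.

For $i=0$ this says that $\max_j\lambda_j=\max_k\mu_k$. Rescale so that this value is $1$. For $i\ge1$, either one of the two families attains both $m_i$ and $-m_i$, or $\lambda_jx^j_i=\mu_ky^k_i=\pm m_i$ for some $j,k$. In both cases the $i$-th factors of $U(\lambda_jx^j)\subseteq A$ and $U(\mu_ky^k)\subseteq B$ meet. So $A\cap B\ne\emptyset$, a contradiction. ∎

## References

- [AAGS] M. Akian, X. Allamigeon, S. Gaubert, S. Sergeev, *Signed tropicalization of polar cones*, arXiv:2305.05637.
- [AGG] X. Allamigeon, S. Gaubert, É. Goubault, *The tropical double description method*, STACS 2010.
- [BH] P. Butkovič, G. Hegedüs, *An elimination method for finding all solutions of the system of linear equations over an extremal algebra*, Ekonom.-Mat. Obzor 20 (1984).
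- [CGQS] G. Cohen, S. Gaubert, J.-P. Quadrat, I. Singer, *Max-plus convex sets and functions*, arXiv:math/0308166.
- [GK1] S. Gaubert, R. D. Katz, *The tropical analogue of polar cones*, Linear Algebra Appl. 431 (2009); arXiv:0805.3688.
- [GK2] S. Gaubert, R. D. Katz, *Minimal half-spaces and external representation of tropical polyhedra*, J. Algebraic Combin. 33 (2011).
- [LS] G. Loho, M. Skomra, *Signed tropical halfspaces and convexity*, arXiv:2206.13919. Numbering follows the revised version.
- [LV] G. Loho, L. A. Végh, *Signed tropical convexity*, ITCS 2020, LIPIcs 151, 24:1–24:35.
- [ORS] J. A. Olarte, F. Rincón, B. Smith, *The topology of real tropical linear spaces*, arXiv:2612.01369.
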